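\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb, booktabs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CA{{\mathcal A}}
\newcommand\CO{{\mathcal O}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\GL{\operatorname{GL}}
\newcommand\rf{{\operatorname{ref}}}

\begin{document}

\title[Restricting invariants: a short proof]
{A short proof of the restriction theorem for invariants of unitary
reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unitary reflection groups, invariants, reflection arrangements,
nonsingular forms}
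\subjclass[2020]{Primary 20F55; Secondary 13A50}

\begin{abstract}
Let $G$ be a finite unitary reflection group on $V$, let $X$ be the fixed
space of one of its elements, and let $C$ be the group that $G$ induces on
$X$. Amend, Berardinelli, Douglass, and R\"ohrle gave a criterion, in terms
of exponents and arrangements, for every $C$-invariant polynomial on $X$ to
extend to a $G$-invariant polynomial on $V$. We give a short proof that needs
neither a computer nor a list of the fixed spaces of the exceptional groups.
The main tool is a supply of invariants that are shown to be nonsingular by
reduction modulo a prime. We also show that for reducible groups the condition
on exponents must be imposed on each irreducible factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\subseteq\GL(V)$ be a finite unitary reflection group and let $X$ be the
fixed space of an element of $G$. The elements of $G$ that map $X$ to itself
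induce a finite group $C_X\subseteq\GL(X)$, and restriction of functions is a
homomorphism of graded algebras
\[
\rho_X\colon \BBC[V]^G\to\BBC[X]^{C_X}.
\]
The main theorem of Amend, Berardinelli, Douglass, and R\"ohrle
\cite[Theorem 2.1]{abdr} says that $\rho_X$ is surjective exactly when the
reflection arrangement of $C_X$ is the restriction to $X$ of that of $G$ and
the exponents of $C_X$ occur among those of $G$, and that $C_X$ is then a
reflection group. The purpose of this paper is to give a short proof.

One correction to the statement is necessary. For reducible $G$ the two
conditions do not imply surjectivity, because an exponent of $C_X$ may be
supplied by the wrong factor of $G$ (Remark~\ref{rem:red}). We prove the
forward implication for every $G$, the converse as stated for irreducible $G$,
and the corrected equivalence for every $G$.

Surjectivity of $\rho_X$ was studied for Weyl groups by Richardson \cite{ri}
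and Broer \cite{br}, and the criterion was found for Coxeter groups by
Douglass and R\"ohrle \cite{dr}. The proof in \cite{abdr}, the only one we
know for all unitary reflection groups, determines the reflection subgroup of
$C_X$ for every orbit of fixed spaces in every irreducible group. For the
exceptional groups this is done partly by computer, and surjectivity is then
established by machine computations with explicit invariants.

Here no fixed space of an exceptional group is listed. The observation that
replaces the lists is that a nonsingular invariant of $G$ remains nonsingular
on $X$. This forces its restriction to involve the basic invariants of the
reflection subgroup of $C_X$ in a very limited way, and both implications
follow. We still use the Shephard--Todd classification, but for the
exceptional groups we need only the fifteen lines of standard data in the
appendix and two classical forms, due to Wiman and Burkhardt. We do not reprove
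the classification of the groups $C_X$ in \cite{abdr}, or its by-product
\cite[Theorem 3.5]{abdr} on the consequences of each condition taken alone.

Several ingredients come from earlier work. Lemma~\ref{lem:loc} is an
elementary form of the slice theorem for finite groups. Lemma~\ref{lem:sing}
is a case of an observation of Denef and Loeser \cite{dl} that is also used in
\cite{dr,abdr}. The power sum argument in \S\ref{sec:grpn} is that of
\cite{abdr}, and testing invariants at a point where all but one of the basic
invariants vanish is a device from Springer's theory \cite{sp}. Invariants of
low degree and sums of powers of roots both appear in \cite{dr}, and
nonsingular invariants of least degree were studied by Orlik and Solomon
\cite{os}. The congruence in Lemma~\ref{lem:herm} is familiar in examples: the
Klein quartic becomes a hermitian curve modulo $3$ (see \cite{el}).

The results are stated in \S\ref{sec:state}, and \S\ref{sec:prelim} contains
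the arguments that apply to all groups. The groups $G(r,p,n)$ are treated in
\S\ref{sec:grpn} and the exceptional groups in \S\ref{sec:exc}.

\section{Statement of the results}\label{sec:state}

Let $V$ be a complex vector space of dimension $n$. For a finite group
$G\subseteq\GL(V)$, write $G^\rf$ for the subgroup generated by its
reflections and $\CA(G)$ for the set of their fixed hyperplanes. The algebra
$\BBC[V]^{G^\rf}$ is generated by $n$ algebraically independent forms, the
basic invariants of $G^\rf$. Their degrees $d_1,\dots,d_n$ are the degrees of
$G^\rf$, and $d_1\cdots d_n=|G^\rf|$. Set $\exp(G)=\{d_1-1,\dots,d_n-1\}$. This
is a multiset, it may contain zeros, and inclusions of multisets respect
multiplicities. The same notation applies to $C_X\subseteq\GL(X)$. Finally, set
\[
\CA(G)^X=\{\,H\cap X\mid H\in\CA(G),\ X\not\subseteq H\,\}.
\]
The conditions in \cite{abdr} are
\begin{equation}\label{eq:cond}
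\CA(C_X)=\CA(G)^X\quad\text{and}\quad\exp(C_X)\subseteq\exp(G).
\end{equation}

When $G=G^\rf$ there are decompositions $V=V_1\oplus\dots\oplus V_s$ and
$G=G_1\times\dots\times G_s$ in which $G_i$ is an irreducible reflection group
on $V_i$; we allow the trivial group acting on a line. The fixed space $X$ of
an element of $G$ is the direct sum of the spaces $X_i=X\cap V_i$.

\begin{theorem}\label{thm:main}
Let $G$ be a unitary reflection group on $V$ and let $X=\Fix(g)$, where
$g\in G$.
\begin{enumerate}
\item If $\rho_X$ is surjective, then \eqref{eq:cond} holds and
  $C_X=C_X^\rf$.
\item If $G$ is irreducible and \eqref{eq:cond} holds, then $\rho_X$ is
  surjective.
\item In general, $\rho_X$ is surjective if and only if $\CA(C_X)=\CA(G)^X$
  and $\exp(C_{X_i})\subseteq\exp(G_i)$ for $1\le i\le s$. These equivalent
  conditions imply that $C_X=C_X^\rf$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:red}
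Irreducibility cannot be omitted from (2). Let $G=G(6,3,2)\times\{\pm1\}$ act
on $\BBC^2\oplus\BBC$, with basic invariants $x_1^6+x_2^6$, $x_1^2x_2^2$, and
$x_3^2$. The line $X=\{(t,t,0)\}$ is the fixed space of
$(x_1,x_2,x_3)\mapsto(x_2,x_1,-x_3)$, and $C_X=\{\pm1\}$. Both arrangements
consist of the origin of $X$, and $\exp(C_X)=\{1\}\subseteq\{1,3,5\}=\exp(G)$.
However, the image of $\rho_X$ is $\BBC[t^4,t^6]$, which does not contain $t^2$.
\end{remark}

The image of $\rho_X$ is the coordinate ring of the image $GX/G$ of $X$ in
$V/G$, and $X/C_X\to GX/G$ is the normalization. Since $X/C_X$ is smooth when
$C_X=C_X^\rf$, we recover the geometric consequence drawn in \cite{abdr}.

\begin{corollary}
For $G$ and $X$ as in Theorem~\ref{thm:main}, the variety $GX/G$ is normal if
and only if it is smooth, and this happens exactly when $\rho_X$ is surjective.
\end{corollary}

\section{Reductions and general lemmas}\label{sec:prelim}

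From now on $G$, $g$, and $X$ are as in Theorem~\ref{thm:main}. We abbreviate
\[
C=C_X,\quad D=C_X^\rf,\quad a=\dim X,\quad R=\BBC[V]^G,\quad A=\BBC[X]^C,
\]
and write $\bar f$ for $f|_X$. The group of $k$th roots of unity is $\mu_k$.
We use Steinberg's theorem \cite[Theorem 1.5]{st}: the pointwise stabilizer in
$G$ of a subspace of $V$ is generated by reflections. In particular, $X$ is an
intersection of hyperplanes in $\CA(G)$.

\subsection*{Reductions}

We have $C=\prod C_{X_i}$, $D=\prod C_{X_i}^\rf$, and
$\rho_X=\bigotimes\rho_{X_i}$. Hence each of the assertions ``$\rho_X$ is
surjective'', ``$C=D$'', and ``$\CA(C)=\CA(G)^X$'' holds if and only if it
holds for every factor. So Theorem~\ref{thm:main}(3) follows from (1) and (2).
A trivial factor adds a zero to both $\exp(C)$ and $\exp(G)$, and so may be
added or removed at will.

\subsection*{Consequences of surjectivity}

For $x\in X$, the stabilizer $G_x$ is a reflection group that contains $g$,
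and the group it induces on $X$ is the stabilizer $C_x$ of $x$ in $C$.

\begin{lemma}\label{lem:loc}
If $\rho_X$ is surjective and $x\in X$, then the restriction map
$\BBC[V]^{G_x}\to\BBC[X]^{C_x}$ is surjective.
\end{lemma}

\begin{proof}
Let $\varphi\in\BBC[X]^{C_x}$ be homogeneous of degree $k$. Choose
$\psi\in\BBC[X]$ such that, up to terms of degree greater than $k$ in $u$, we
have $\psi(x+u)=\varphi(u)$ and $\psi(x'+u)=0$ for the other points $x'$ of
$Cx$. Then $|C_x|^{-1}\sum_{c\in C}\psi\circ c$ lies in $A$ and has the same
expansion at $x$ as $\psi$ up to degree $k$. Extend it to $f\in R$. The
polynomial $u\mapsto f(x+u)$ on $V$ is $G_x$-invariant, and its component of
degree $k$ restricts to $\varphi$.
\end{proof}

\begin{proposition}\label{pro:surj}
Suppose $\rho_X$ is surjective. Then $\CA(C)=\CA(G)^X$, and the degrees of a
minimal set of homogeneous generators of $A$ form a submultiset of the degrees
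of $G$.
\end{proposition}

\begin{proof}
Let $Y\in\CA(C)$. Some element of $G$ fixes $Y$, but not $X$, pointwise. By
Steinberg's theorem some reflection does so, and hence $Y\in\CA(G)^X$.

Conversely, let $Y=H\cap X\in\CA(G)^X$. Choose $x\in Y$ so general that $C_x$
fixes $Y$ pointwise. Since $G_x$ contains $g$ and a reflection with hyperplane
$H$, we have $\dim(V^*)^{G_x}=\dim\Fix(G_x)\le\dim Y<a$. By
Lemma~\ref{lem:loc} in degree one, $(X^*)^{C_x}\ne X^*$. So $C_x\ne1$ and
$Y\in\CA(C)$.

The last assertion holds because $\rho_X$ induces a graded surjection
$R_+/R_+^2\to A_+/A_+^2$.
\end{proof}

To prove Theorem~\ref{thm:main}(1) it therefore remains to show that
surjectivity implies $C=D$.

\subsection*{Two properties inherited by $X$}

\begin{lemma}\label{lem:irr}
If $G$ is irreducible, $a\ge2$, and $\CA(C)=\CA(G)^X$, then $D$ is irreducible
on $X$.
\end{lemma}

\begin{proof}
Suppose $X=X'\oplus X''$ with both summands nonzero and $D$-stable. Every
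hyperplane in $\CA(C)$ contains $X'$ or $X''$, and so the same is true of
every hyperplane in $\CA(G)$. Let $U$ be the intersection of the hyperplanes
in $\CA(G)$ that do not contain $X'$. Then $U\supseteq X''$, and $U\ne V$
because $\Fix(G)=0$. A reflection in $G$ either fixes $X'$ pointwise, and then
it permutes these hyperplanes, or it fixes $U$ pointwise. Thus $U$ is
$G$-stable, a contradiction.
\end{proof}

A \emph{singular point} of a form $f$ is a nonzero vector $v$ at which the
differential $f'(v)$ vanishes. A form of positive degree with no singular point
is \emph{nonsingular}.

\begin{lemma}\label{lem:sing}
If $f\in R$ is homogeneous, then every singular point of $\bar f$ is a singular
point of $f$. In particular, if $f$ is nonsingular, then so is $\bar f$.
\end{lemma}

\begin{proof}
For $x\in X$ the linear form $f'(x)$ is $g$-invariant. Hence it vanishes on
$(g-1)V$, which is a complement to $X$.
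\end{proof}

\section{The infinite family}\label{sec:grpn}

Let $p$ divide $r$. The group $G=G(r,p,n)$ consists of the $n\times n$ monomial
matrices whose nonzero entries lie in $\mu_r$ and have product in $\mu_{r/p}$.
Its basic invariants are $P_1,\dots,P_{n-1}$ and $(x_1\cdots x_n)^{r/p}$, where
$P_j=\sum_ix_i^{jr}$. Its reflecting hyperplanes are $x_i=\zeta x_j$ for
$i\ne j$ and $\zeta\in\mu_r$, together with $x_i=0$ when $p<r$. By \cite{sht},
every irreducible reflection group is either one of these, up to a trivial
factor, or one of the exceptional groups $G_4,\dots,G_{37}$.

\begin{proposition}\label{pro:grpn}
Suppose $G=G(r,p,n)$ and $\CA(C)=\CA(G)^X$. Then $C=D$. If also
$\exp(C)\subseteq\exp(G)$, then $\rho_X$ is surjective.
\end{proposition}

\begin{proof}
We may assume $X\ne0$. After conjugating by a diagonal element of $G(r,1,n)$,
which normalizes $G$, we may assume that $X$ has a basis $b_1,\dots,b_a$ of
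vectors with entries $0$ and $1$ and with disjoint supports. Let
$t_1,\dots,t_a$ be the corresponding coordinates. Up to scalars, the $b_i$ are
the nonzero vectors of minimal support in $X$. Hence $C\subseteq G(r,1,a)$.

The hyperplane $t_i=t_j$ is in $\CA(G)^X$, and the only monomial reflection
that fixes it is the transposition of $b_i$ and $b_j$. This transposition is
therefore in $C$, so all the supports have the same size, say $\ell$.

Now every $c\in G(r,1,a)$ extends to an element of $G(r,1,n)$. If $a\ell<n$, a
coordinate outside the supports can be used to make the extension lie in $G$.
If $a\ell=n$ and the nonzero entries of $c$ have product $\pi$, then those of
any extension have product $\pi^\ell$. Therefore $C=G(r,p',a)$, where $p'=1$ if
$a\ell<n$ and $p'=p/\gcd(p,\ell)$ if $a\ell=n$. In particular $C=D$.

Since $\bar P_j=\ell\sum_it_i^{jr}$ for all $j\ge1$, the image of $\rho_X$
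contains all the invariants of $G(r,1,a)$. This proves surjectivity if $p'=1$.
Suppose that $p'>1$, so $a\ell=n$, and that $\exp(C)\subseteq\exp(G)$.
Cancelling the common degrees $r,\dots,(a-1)r$ shows that $ar/p'$ is one of
$ar,\dots,(n-1)r$, $nr/p$. As $ar/p'<ar$, it equals $nr/p$, and so
$r/p'=\ell r/p$. Thus $(x_1\cdots x_n)^{r/p}$ restricts to
$(t_1\cdots t_a)^{r/p'}$, the remaining basic invariant of $C$.
\end{proof}

\section{The exceptional groups}\label{sec:exc}

\subsection*{Nonsingular invariants}

\begin{lemma}\label{lem:herm}
Let $K$ be $\BBQ$ or an imaginary quadratic field, and let $q$ be an odd prime
that remains prime in $K$. Suppose $G\subseteq\GL_n(K)$ is irreducible on
$\BBC^n$ and has an orbit of size $\nu$ on $\CA(G)$ such that $\nu/n$ is a
$q$-adic unit. Then $G$ has a nonsingular invariant of degree $q+1$.
\end{lemma}

\begin{proof}
Let $\CO$ be the valuation ring of $K$ at $q$. Complex conjugation preserves
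the valuation, and $z^q\equiv\bar z\pmod q$ for $z\in\CO$. The roots of unity
in $K$ have order prime to $q$, so they are distinct modulo $q$. Hence every
root of unity $\zeta\in K$ satisfies $\zeta^{q+1}=1$, and $1-\zeta$ is a unit of
$\CO$ unless $\zeta=1$.

Take a $G$-invariant, positive definite hermitian form on $K^n$, linear in the
first variable. Choose a nonzero $\alpha\in K^n$ orthogonal to a hyperplane in
the given orbit, and scale the form so that $\langle\alpha,\alpha\rangle=1$. Let
$\alpha_1,\dots,\alpha_\nu\in G\alpha$ be normal vectors to the $\nu$
hyperplanes. They are permuted by $G$ up to roots of unity in $K$. Therefore
\[
f(v)=\sum_{i=1}^\nu\langle v,\alpha_i\rangle^{q+1}
\]
is $G$-invariant, and $\Lambda=\sum_i\CO\alpha_i$ is a $G$-stable lattice in
$K^n$. Let $b_1,\dots,b_n$ be an $\CO$-basis of $\Lambda$.

The projection $\pi_i(v)=\langle v,\alpha_i\rangle\alpha_i$ equals
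$(1-\det s_i)^{-1}(1-s_i)$ for a reflection $s_i\in G$, so it preserves
$\Lambda$. Hence $|\langle\alpha_i,\alpha_j\rangle|^2=
\operatorname{tr}(\pi_i\pi_j)\in\CO$, and so
$\langle\Lambda,\Lambda\rangle\subseteq\CO$. By Schur's lemma,
\begin{equation}\label{eq:schur}
\sum_{i=1}^\nu\langle v,\alpha_i\rangle\alpha_i=\frac\nu n\,v
\qquad\text{for all }v.
\end{equation}
It follows that every $v\in K^n$ with $\langle v,\Lambda\rangle\subseteq\CO$
lies in $\Lambda$. So the Gram matrix $(\langle b_k,b_l\rangle)$ is invertible
over $\CO$.

Computing modulo $q$ in $\CO[x_1,\dots,x_n]$ and using \eqref{eq:schur}, we get
\[
f\Big(\sum_kx_kb_k\Big)
\equiv\sum_{i}\sum_{k,l}\langle b_k,\alpha_i\rangle
\langle\alpha_i,b_l\rangle\,x_kx_l^q
=\frac\nu n\sum_{k,l}\langle b_k,b_l\rangle\,x_kx_l^q .
\]
Thus $\partial f/\partial x_k\equiv(\nu/n)\sum_l\langle b_k,b_l\rangle x_l^q$.
These $n$ forms have no nontrivial common zero over the algebraic closure of
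$\CO/q\CO$. So the resultant of the partial derivatives of $f$ is nonzero modulo
$q$, hence nonzero.
\end{proof}

\begin{proposition}\label{pro:ns}
Let $G$ be exceptional of rank at least three.
\begin{enumerate}
\item The degrees of $G$ are distinct.
\item For some $d\in\{2,4,6,8,12\}$, the space $R_d$ is spanned by a single
  nonsingular form.
\item If a degree $d$ of $G$ properly divides another degree, then $R_d$
  contains a nonsingular form, unless $G=G_{33}$ and $d=4$.
\item The singular points of the quartic invariant of $G_{33}$ lie on finitely
  many lines through the origin.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (1) is visible in the table in the appendix. Statements (2) and (3)
follow once we know that each degree $d$ printed there in bold is the degree of
a nonsingular invariant; for (2), take the first bold degree in the row. If
$d=2$, then $G$ is real and we use its quadratic form. If $d>2$ and
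$G\ne G_{27}$, then Lemma~\ref{lem:herm} applies with $q=d-1$. Indeed, $3$
remains prime in $\BBQ(\sqrt{-7})$; $3$, $7$, and $11$ in $\BBQ(\sqrt{-1})$; and
$5$ and $11$ in $\BBQ(\sqrt{-3})$; and in each case $q$ does not divide
$\nu/n$.

The invariant of degree six of $G_{27}$ is Wiman's sextic \cite{wi},
\[
10x^3y^3+9z(x^5+y^5)-45x^2y^2z^2-135xyz^4+27z^6,
\]
which is classically known to be nonsingular. (A singular point would have
$z\ne0$ and $x^5=y^5$. It would then give a multiple root of
$10t^6+18t^5-45t^4-135t^2+27$, and there is none.)

The invariant in (4) is the Burkhardt quartic \cite[Chapter 5]{hu},
\[
x_0^4-x_0(x_1^3+x_2^3+x_3^3+x_4^3)+3x_1x_2x_3x_4 .
\]
At a singular point with $x_0\ne0$ we have $x_i^3=x_0^3$ for all $i$. At one
with $x_0=0$, two more coordinates vanish and the cubes of the last two sum to
zero. This leaves finitely many lines.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}(1)}

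Suppose that $\rho_X$ is surjective but $C\ne D$, with $|G|$ as small as
possible. By the reductions we may take $G$ irreducible, and by
Propositions~\ref{pro:surj} and \ref{pro:grpn} it is exceptional. Clearly
$2\le a<n$, so Proposition~\ref{pro:ns} applies; let $f$ span $R_d$ as in part
(2). Then $A_d=\BBC\bar f$, and $\bar f$ is nonsingular by
Lemma~\ref{lem:sing}. By Lemma~\ref{lem:irr}, $D$ is irreducible.

Set $\Gamma=C/D$. Choose a $\Gamma$-stable graded subspace $E$ spanned by basic
invariants $y_1,\dots,y_a$ of $D$, of degrees $e_1\le\dots\le e_a$. Then
$X/D=E^*$ and $A=\BBC[y_1,\dots,y_a]^\Gamma$. For $0\ne x\in X$ we have
$G_x\ne G$, so Lemma~\ref{lem:loc} and minimality give $C_x\subseteq D$. The
stabilizer in $\Gamma$ of the orbit $Dx$ is $C_xD/D$, which is thus trivial. In
other words,
\begin{equation}\label{eq:free}
\text{no element of $\Gamma\setminus\{1\}$ has the eigenvalue $1$ on $E$.}
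\end{equation}

\emph{The group $\Gamma$ is abelian.} If $D$ has a degree of multiplicity one,
then $\Gamma$ acts faithfully on the corresponding line in $E$, by
\eqref{eq:free}, and we are done. This covers the case $a\ge3$: the degrees of
an exceptional group of such rank are distinct, and at most one of the degrees
$r,\dots,(a-1)r$ of $G(r,p,a)$ is repeated. So suppose that $a=2$, that
$e_1=e_2$, and that $\Gamma$ is not abelian. Since $D$ is not abelian and has
order $e_1^2$, we have $e_1\ge4$. The group $\Gamma$ is irreducible on $E$, so it
has even order, and by \eqref{eq:free} it contains $-1$. Hence $\bar f$ is a form
in $y_1,y_2$ of even degree $d/e_1\le3$, that is, a quadratic form. It is
nondegenerate because $\Gamma$ is irreducible, so $\Gamma\subseteq
\mathrm O_2(\BBC)$. By \eqref{eq:free}, $\Gamma$ lies in the abelian group
$\mathrm{SO}_2(\BBC)$, a contradiction.

We may therefore choose the $y_i$ to be eigenvectors for $\Gamma$. Then $A$ is
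spanned by monomials in the $y_i$, and so, after scaling, $\bar f$ is a monomial.
It is not a single $y_i$, by \eqref{eq:free}. A product of two nonconstant forms
is singular at their common zeros. Since $\bar f$ is nonsingular, it has no
repeated factor and $a<3$. Hence
\[
a=2\qquad\text{and}\qquad\bar f=y_1y_2 .
\]
It follows that $\Gamma$ is cyclic, of order $m\ge2$ say, and that $A$ is
minimally generated by $y_1y_2$, $y_1^m$, and $y_2^m$. By
Propositions~\ref{pro:surj} and \ref{pro:ns}(1), the numbers $d=e_1+e_2$, $me_1$,
and $me_2$ are three distinct degrees of $G$.

Both $e_1+e_2$ and $e_1e_2=|D|$ are even, the latter because $D$ is irreducible
of rank two. So $e_1<e_2$ are even, and $(e_1,e_2)$ is $(2,4)$, $(2,6)$,
$(2,10)$, or $(4,8)$. In each case $me_1$ properly divides $me_2$. On the other
hand, the only possible monomials of degree $me_1$ in $A$ are $y_1^m$ and
$(y_1y_2)^k$ with $k\ge2$. So every element of $A_{me_1}$ is divisible by
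$y_1^2$, and by Lemma~\ref{lem:sing} no element of $R_{me_1}$ is nonsingular.
Proposition~\ref{pro:ns}(3) now gives $G=G_{33}$ and $me_1=4$. Then $m=e_1=2$
and $me_2=12$, so $d=8$. This is not a degree of $G_{33}$, a
contradiction.\qed

\subsection*{Proof of Theorem~\ref{thm:main}(2)}

By Proposition~\ref{pro:grpn} we may assume that $G$ is exceptional, and we may
also assume that $0\ne X\ne V$. Suppose $\exp(C)\subseteq\exp(G)$, and let
$f_1,\dots,f_n$ be basic invariants of $G$.

First let $n=2$. Then $X=\BBC v$ and $C=\mu_e$, where $e$ is a degree of $G$.
Since invariants separate orbits, $e$ is the greatest common divisor of the
degrees of those $f_i$ with $f_i(v)\ne0$. Whether there are one or two such
$f_i$, one of them has degree $e$, and its restriction generates $A$.

Now let $n\ge3$. By Proposition~\ref{pro:ns}(1), basic invariants
$y_1,\dots,y_a$ of $D$ have distinct degrees $e_1<\dots<e_a$. As
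$\rho_X(R)\subseteq A\subseteq\BBC[y_1,\dots,y_a]$, it is enough to show that
each $y_j$ lies in $\rho_X(R)$. Suppose not, take the least $j$ for which this
fails, and set $d=e_j$.

For $f\in R_d$, the restriction $\bar f$ is a multiple of $y_j$ plus a polynomial
in $y_1,\dots,y_{j-1}$ with no constant or linear terms. By the choice of $j$,
the multiple of $y_j$ is zero. Choose $v\in X$ with $y_j(v)=1$ and $y_i(v)=0$
for $i\ne j$. Then $f(v)=0$ and $v$ is a singular point of $\bar f$. By
Lemma~\ref{lem:sing}, no element of $R_d$ is nonsingular.

Since $v\ne0$, some $f_k$ does not vanish at $v$. Then a power of $y_j$ occurs in
$\bar f_k$, so $d$ divides $\deg f_k$, and $\deg f_k\ne d$ by the preceding
paragraph. Proposition~\ref{pro:ns}(3) gives $G=G_{33}$ and $d=4$. This is the
least degree of $G$, so $j=1$ and the quartic invariant vanishes on $X$. By
Lemma~\ref{lem:sing} and Proposition~\ref{pro:ns}(4), $X$ is a line, and so
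$C=\mu_4$. But $G$, and with it $X=\Fix(g)$, is defined over $\BBQ(\sqrt{-3})$,
which does not contain $\mu_4$. This contradiction completes the proof of
Theorem~\ref{thm:main}.\qed

\section*{Appendix}

The table lists the exceptional groups of rank $n\ge3$. The group is realized by
matrices over the field $K$ \cite{be}, and $\nu$ is the size of one orbit of
reflecting hyperplanes. These data and the degrees can be found in
\cite{lt,ot}. Entries that are not used are left blank.

\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{llccc}
\toprule
$G$ & degrees & $K$ & $\nu$ & $\nu/n$\\
\midrule
$G_{23}=H_3$ & $\mathbf2,6,10$ & & & \\
$G_{24}$ & $\mathbf4,6,14$ & $\BBQ(\sqrt{-7})$ & 21 & 7\\
$G_{25}$ & $\mathbf6,9,12$ & $\BBQ(\sqrt{-3})$ & 12 & 4\\
$G_{26}$ & $\mathbf6,12,18$ & $\BBQ(\sqrt{-3})$ & 12 & 4\\
$G_{27}$ & $\mathbf6,12,30$ & & & \\
$G_{28}=F_4$ & $\mathbf2,\mathbf6,8,12$ & $\BBQ$ & 12 & 3\\
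$G_{29}$ & $\mathbf4,8,12,20$ & $\BBQ(\sqrt{-1})$ & 40 & 10\\
$G_{30}=H_4$ & $\mathbf2,12,20,30$ & & & \\
$G_{31}$ & $\mathbf8,\mathbf{12},20,24$ & $\BBQ(\sqrt{-1})$ & 60 & 15\\
$G_{32}$ & $\mathbf{12},18,24,30$ & $\BBQ(\sqrt{-3})$ & 40 & 10\\
$G_{33}$ & $4,\mathbf6,10,12,18$ & $\BBQ(\sqrt{-3})$ & 45 & 9\\
$G_{34}$ & $\mathbf6,\mathbf{12},18,24,30,42$ & $\BBQ(\sqrt{-3})$ & 126 & 21\\
$G_{35}=E_6$ & $\mathbf2,5,\mathbf6,8,9,12$ & $\BBQ$ & 36 & 6\\
$G_{36}=E_7$ & $\mathbf2,\mathbf6,8,10,12,14,18$ & $\BBQ$ & 63 & 9\\
$G_{37}=E_8$ & $\mathbf2,\mathbf8,\mathbf{12},14,18,20,24,30$ & $\BBQ$ & 120
& 15\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{abdr} N.~Amend, A.~Berardinelli, J.~M. Douglass, and G.~R\"ohrle,
\emph{Restricting invariants of unitary reflection groups}, Trans. Amer. Math.
Soc. \textbf{370} (2018), 5401--5424. Statements are quoted from
arXiv:1503.00329.

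\bibitem{be} M.~Benard, \emph{Schur indices and splitting fields of the unitary
reflection groups}, J. Algebra \textbf{38} (1976), 318--342.

\bibitem{br} A.~Broer, \emph{Decomposition varieties in semisimple Lie
algebras}, Canad. J. Math. \textbf{50} (1998), 929--971.

\bibitem{dl} J.~Denef and F.~Loeser, \emph{Regular elements and monodromy of
discriminants of finite reflection groups}, Indag. Math. (N.S.) \textbf{6}
(1995), 129--143.

\bibitem{dr} J.~M. Douglass and G.~R\"ohrle, \emph{Invariants of reflection
groups, arrangements, and normality of decomposition classes in Lie algebras},
Compos. Math. \textbf{148} (2012), 921--930.

\bibitem{el} N.~D. Elkies, \emph{The Klein quartic in number theory}, The
Eightfold Way, Math. Sci. Res. Inst. Publ. 35, Cambridge Univ. Press, 1999,
51--101.

\bibitem{hu} B.~Hunt, \emph{The Geometry of Some Special Arithmetic Quotients},
Lecture Notes in Math. 1637, Springer, 1996.

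\bibitem{lt} G.~I. Lehrer and D.~E. Taylor, \emph{Unitary Reflection Groups},
Cambridge Univ. Press, 2009.

\bibitem{os} P.~Orlik and L.~Solomon, \emph{The Hessian map in the invariant
theory of reflection groups}, Nagoya Math. J. \textbf{109} (1988), 1--21.

\bibitem{ot} P.~Orlik and H.~Terao, \emph{Arrangements of Hyperplanes},
Springer, 1992.

\bibitem{ri} R.~W. Richardson, \emph{Normality of $G$-stable subvarieties of a
semisimple Lie algebra}, Algebraic Groups, Utrecht 1986, Lecture Notes in Math.
1271, Springer, 1987, 243--264.

\bibitem{sht} G.~C. Shephard and J.~A. Todd, \emph{Finite unitary reflection
groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem{sp} T.~A. Springer, \emph{Regular elements of finite reflection
groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{st} R.~Steinberg, \emph{Differential equations invariant under finite
reflection groups}, Trans. Amer. Math. Soc. \textbf{112} (1964), 392--400.

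\bibitem{wi} A.~Wiman, \emph{Ueber eine einfache Gruppe von 360 ebenen
Collineationen}, Math. Ann. \textbf{47} (1896), 531--556.

\end{thebibliography}

\end{document}
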